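\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\lSm}{\mathbf{lSm}}
\newcommand{\SmlSm}{\mathbf{SmlSm}}
\newcommand{\SmAdm}{\mathbf{SmAdm}}
\newcommand{\Shv}{\mathcal{S}\mathrm{hv}}
\newcommand{\Spt}{\mathcal{S}\mathrm{pt}}
\newcommand{\logSH}{\mathrm{log}\mathcal{SH}}
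\newcommand{\logSHe}{\mathrm{log}\mathcal{SH}^{\mathrm{eff}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\logTHH}{\mathrm{logTHH}}
\newcommand{\Bcy}{\mathrm{B}^{\mathrm{cy}}}
\newcommand{\Brep}{\mathrm{B}^{\mathrm{rep}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title[Models for logarithmic motivic homotopy theory]{A short proof of the comparison of models for logarithmic motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binda, Park and {\O}stv{\ae}r showed that effective logarithmic motivic spectra are the same as $(\P^n,\P^{n-1})$-invariant strict Nisnevich sheaves on normal crossing pairs. We give a short proof over any quasi-compact and quasi-separated base. It rests on one surface, the plane blown up in two points, and it shows that invariance for $n\leq 2$ is enough. As an application, we recover the representability of logarithmic topological Hochschild and cyclic homology by oriented periodic ring spectra.
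\end{abstract}

\maketitle

\section{Introduction}

Logarithmic motivic homotopy theory, due to Binda, Park and {\O}stv{\ae}r \cite{BPO}, accommodates cohomology theories that fail to be $\A^1$-invariant. Its interval is the log scheme $\square=(\P^1,\infty)$. Its effective category $\logSHe(S)$ consists of the $\square$-invariant dividing Nisnevich sheaves of spectra on log smooth $S$-schemes.

Our aim is a short and complete proof of the first main theorem of \cite{BPO}, which describes this category in terms of smooth schemes with normal crossing divisors. We also deduce its principal application, the representability of $\logTHH$ and its variants. We do not treat the other results of \cite{BPO}, such as those on $K$-theory, characteristic classes and realizations.

\subsection{Why compare models?}
To place a cohomology theory in $\logSHe(S)$ by the definition, one must construct it on log schemes with toric singularities and check invariance under all dividing covers. The comparison theorem replaces both tasks by a computation on projective spaces. It also underlies recent work, including \cite{Chen} and Park's identification of $\logSH(S)$ with the motivic spectra of Annala, Hoyois and Iwasa \cite{ParkMS}.

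\subsection{Why is one surface enough?}
For sheaves of spectra, excision shows that invariance under all blow-ups of a given local shape can be tested on a single example, provided that we allow products with arbitrary objects. In codimension two there are two shapes. The center lies on two branches of the boundary (a \emph{corner}) or on one. Both occur in the classical factorization of stereographic projection:
\begin{equation}\label{eq:zigzag}
\square^2\longleftarrow Y\longrightarrow \Bl_a(\P^2,\P^1)\longrightarrow(\P^2,\P^1).
\end{equation}
All four terms compactify $\A^2$. The left arrow blows up a corner, and each of the others blows up a smooth point of the boundary. The first and third terms are $\square$-bundles over $\square$, hence contractible for every $\square$-invariant sheaf. Such a sheaf therefore inverts the left arrow if and only if it inverts the middle one. By excision, this happens if and only if it inverts the right one, that is, if and only if $(\P^2,\P^1)$ is contractible. The rest of the proof is a reduction to codimension two.

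\subsection{Outline and summary of main results}
Section \ref{sec:blow} treats admissible blow-ups and Section \ref{sec:div} treats dividing covers. Together they prove \cite[Theorem 1.3.1]{BPO}, with a supplement.

\begin{thm}[see \S\ref{ssec:models}]\label{main}
Let $S$ be a quasi-compact and quasi-separated scheme. There are equivalences of symmetric monoidal $\infty$-categories
\begin{align*}
\logSHe(S)&\simeq \Shv_{sNis}(\SmlSm/S,\Spt)[\square^{-1},\SmAdm^{-1}]\\
&\simeq \Shv_{sNis}(\SmlSm/S,\Spt)[(\P^\bullet,\P^{\bullet-1})^{-1}].
\end{align*}
In the last localization, it suffices to invert the projections $X\times(\P^n,\P^{n-1})\to X$ for $n=1,2$.
\end{thm}

Formally inverting $T=\P^1/\pt$ gives the corresponding models for $\logSH(S)$. In Section \ref{sec:thh} we deduce \cite[Theorem 1.3.7]{BPO}.

\begin{thm}[see \S\ref{ssec:bott}]\label{thh}
Let $S$ be as above, and let $E$ be one of $\logTHH$, $\mathrm{logTC}^-$, $\mathrm{logTP}$, $\mathrm{logTC}$. There is an oriented commutative algebra $\bE$ in $\logSH(S)$ with $\bE\simeq\Sigma^{2,1}\bE$ and
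\[
\mathrm{map}_{\logSH(S)}(\Sigma^\infty_TX_+,\bE)\simeq E(X)\qquad(X\in\SmlSm/S).
\]
\end{thm}

\subsection{Discussion of earlier work}
The proof of Theorem \ref{main} in \cite{BPO} is the only earlier one that we know. It imports its geometry from the monograph \cite{logDM}. Ours is simpler in the following ways.
\begin{enumerate}
\item The three implications imported from \cite[Theorem 7.2.10, Proposition 7.3.1, Theorem 7.7.4]{logDM} are proved together. In codimension two, they are all read off from \eqref{eq:zigzag}.
\item We use neither a dividing topology on $\SmlSm/S$ nor a comparison theorem for sites. A retract argument shows directly that right Kan extension produces dividing sheaves.
\item The noetherian approximation of \cite[\S3.1]{BPO} is not needed, and neither is the theory of sharpened fans in \cite[\S\S A.13--A.14]{logDM}.
\end{enumerate}
For Theorem \ref{thh}, two pushout squares replace the $(n+1)$-cubes of \cite[\S8.4]{BPO}.

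Several ingredients are known, and we include their proofs. The \'etale neighborhood in Lemma \ref{test} is that of Morel and Voevodsky \cite[\S3, Lemma 2.28]{MV}. Reduction to toric surfaces by excision and induction on the codimension is the strategy of \cite[\S7.2]{logDM}; see also \cite[Theorem 2.12]{BRS}. Projection from a boundary point is used by Kelly and Saito \cite[Lemma 10]{KS}. Lemma \ref{euclid} is a form of the algorithm of De Concini--Procesi \cite{DP} and Goward \cite{Gow}. Versions of Proposition \ref{dominate} appear in \cite[Theorem A.14.12]{logDM} and \cite[\S2]{ParkInv}, and the latter also uses the colimit \eqref{eq:plus} for presheaves of sets. The first square in \eqref{eq:squares} is the case $n=1$ of \cite[\S8.4]{BPO}. The orientation is constructed as in \cite[\S8.6]{BPO}, and the delooping follows Hoyois \cite[Proposition 3.2]{Hoy}.

\subsection{Notation}
The base $S$ has trivial log structure. All log schemes are fs, quasi-compact and quasi-separated, with charts Zariski locally. Fiber products are taken among fs log schemes, and products are over $S$.

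\medskip
\begin{tabular}{l|l}
$\lSm/S$ & log smooth log schemes of finite type over $S$\\
$\SmlSm/S$ & those $X\in\lSm/S$ whose underlying scheme $\underline X$ is smooth over $S$\\
$X^\circ$ & the open locus where $\oM_X=\cM_X/\cO_X^\times$ vanishes\\
$\A_P$ & $\Spec\Z[P]$ with the log structure given by the monoid $P$\\
$\A^{p,q}$ & $\A^{p+q}_S$ with the log structure given by the first $p$ coordinates\\
$V_n$ & $(\P^n_S,\P^{n-1}_S)$, so that $V_1=\square$
\end{tabular}
\medskip

A presheaf $F$ \emph{inverts} a morphism $f$ if $F(f)$ is an equivalence. We identify each localization with its full subcategory of local objects.

\section{Admissible blow-ups}\label{sec:blow}

After fixing the definitions, we show in this section that the various invariance properties of a sheaf on $\SmlSm/S$ are equivalent.

\subsection{Charts and topologies}\label{ssec:prelim}
We use three standard facts of log geometry, for which \cite{Kato} and \cite{Ogus} are general references.

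\begin{enumerate}
\item[(L1)] Let $y$ be a point of a log scheme $Y$, and let $\Z^r\to\cM^\gp_{Y,y}$ be a homomorphism that surjects onto $\oM^\gp_{Y,y}$. Then the preimage $Q$ of $\cM_{Y,y}$ is an fs monoid with $Q^\gp=\Z^r$, and it gives a chart near $y$ \cite[Lemma 2.10]{Kato}, \cite[\S II.2.2]{Ogus}. In particular, sharp charts exist locally.
\item[(L2)] If $X\in\lSm/S$, then $X^\circ$ is dense in $X$. Indeed, $X$ is \'etale locally \'etale over some $S\times\A_P$ \cite[Theorem 3.5]{Kato}.
\item[(L3)] For $X\in\lSm/S$, the following are equivalent: $X\in\SmlSm/S$; every $\oM_{X,x}$ is free; Zariski locally, $X$ is strict \'etale over some $\A^{p,q}$.
\end{enumerate}
In (L3), the first condition implies the second by the smoothness criterion for toric varieties, applied to geometric fibers. If $m_1,\dots,m_p$ lift a basis of $\oM_{X,x}$, then the forms $d\log m_i$ have independent residues at $x$. The strict map to $\A^{p,0}$ that they define is thus smooth near $x$ \cite[Proposition 3.12]{Kato}, which gives the third condition. The third clearly implies the first.

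A \emph{strict Nisnevich square} is the cartesian square formed from an open immersion $U\to X$ and a strict \'etale map $X'\to X$ that is an isomorphism over the reduced complement of $U$. A \emph{dividing cover} is a proper surjective log \'etale monomorphism. Strict base changes of toric subdivisions are examples.

Dividing covers are stable under composition and under pullback along any $W\to X$ in $\lSm/S$. Only surjectivity of the pullback needs comment. Its image is closed and contains $W^\circ$, where $W\to X$ is strict, so (L2) applies.

A presheaf of spectra is a \emph{strict Nisnevich sheaf} if it sends $\emptyset$ to $0$ and strict Nisnevich squares to cartesian squares. On $\lSm/S$, it is a \emph{dividing Nisnevich sheaf} if it also inverts dividing covers. These conditions agree with descent for the associated topologies by Voevodsky's theorem on cd-structures. In the form \cite[Theorem 3.2.5]{AHW}, that theorem needs no noetherian hypothesis.

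\begin{df}
Let $X\in\SmlSm/S$, $p\geq1$ and $q\geq0$. A closed subscheme $Z\subset\underline X$ is a \emph{center of type $(p,q)$} if, near each of its points, it is the preimage of $0\times B$ under a strict \'etale map
\begin{equation}\label{eq:coord}
X\to\A^{p,q}\times B,\qquad B=\A^{p',q'}.
\end{equation}
The \emph{admissible blow-up} $\Bl_ZX\to X$ is the blow-up of $\underline X$ along $Z$. Its boundary is the exceptional divisor together with the strict transform of the boundary of $X$. The class $\SmAdm$ consists of the composites of such maps.
\end{df}

Centers whose type varies from one component to another give the same class $\SmAdm$, since their pieces can be blown up in turn. A blow-up of type $(2,0)$ is locally a strict base change of a toric subdivision, so it is a dividing cover.

\subsection{Excision}
For the rest of this section, $F$ is a strict Nisnevich sheaf of spectra on $\SmlSm/S$. We consider the condition
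\[
(\mathrm B_{p,q})\qquad F\text{ inverts every admissible blow-up of type }(p,q).
\]

\begin{lem}\label{test}
Let $V\in\SmlSm/S$ be separated over $S$ and contain $\A^{p,q}$ as an open log subscheme, with origin $v$. Then $(\mathrm B_{p,q})$ holds if and only if $F$ inverts $W\times\Bl_vV\to W\times V$ for all $W\in\SmlSm/S$.
\end{lem}

\begin{proof}
Let $K(X,Z)$ be the fiber of $F(X)\to F(\Bl_ZX)$. Since $F$ takes values in spectra, it inverts this blow-up exactly when $K(X,Z)=0$.

Suppose that $X'\to X$ is strict \'etale and that the preimage $Z'$ of $Z$ maps isomorphically to $Z$. In the diagram
\[
\begin{CD}
F(X)@>>>F(\Bl_ZX)@>>>F(X-Z)\\
@VVV @VVV @VVV\\
F(X')@>>>F(\Bl_{Z'}X')@>>>F(X'-Z')
\end{CD}
\]
the right and outer squares are cartesian by descent. Hence so is the left one, and
\begin{equation}\label{eq:exc}
K(X,Z)\simeq K(X',Z').
\end{equation}
In particular, the condition in the lemma says that $K(\A^{p,q}\times W,0\times W)=0$ for all $W$. It is clearly necessary for $(\mathrm B_{p,q})$.

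Assume this condition, and let $Z\subset\underline X$ have type $(p,q)$. By Zariski descent, we may suppose that $X$ is separated and has coordinates \eqref{eq:coord}. Let $W$ be $Z$ with the log structure pulled back from $B$. Then $X\times_BW$ is strict \'etale over both $X$ and $\A^{p,q}\times W$. The preimages of $Z$ and of $0\times W$ are both $Z\times_{\underline B}Z$, in which the diagonal $Z'$ is open and closed. Let $X'$ be the complement in $X\times_BW$ of $(Z\times_{\underline B}Z)-Z'$. Two applications of \eqref{eq:exc} give
\[
K(X,Z)\simeq K(X',Z')\simeq K(\A^{p,q}\times W,0\times W)=0.\qedhere
\]
\end{proof}

\subsection{The invariance conditions}
Call $V$ \emph{contractible} if $F$ inverts $W\times V\to W$ for every $W\in\SmlSm/S$. Thus $F$ is $\square$-invariant when $\square$ is contractible. In that case $F$ inverts every Zariski locally trivial $\square$-bundle, by descent.

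\begin{thm}\label{geom}
If $F$ is $\square$-invariant, the following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $(\mathrm B_{2,0})$ holds;
\item[\textup{(2)}] $(\mathrm B_{1,1})$ holds;
\item[\textup{(3)}] $V_2$ is contractible;
\item[\textup{(4)}] $F$ inverts $\SmAdm$;
\item[\textup{(5)}] $V_n$ is contractible for every $n\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
For $n\geq2$, let $a$ be a coordinate point on the boundary of $V_n$. It is a center of type $(1,n-1)$. Projection from $a$ makes $\Bl_a\P^n$ a $\P^1$-bundle over $\P^{n-1}$. The exceptional divisor is a section, and the strict transform of the boundary is the preimage of a hyperplane. So $\Bl_aV_n$ is a $\square$-bundle over $V_{n-1}$. By Lemma \ref{test}, whenever $V_{n-1}$ is contractible we have
\begin{equation}\label{eq:proj}
V_n\text{ is contractible}\iff(\mathrm B_{1,n-1}).
\end{equation}
This gives (2)$\Leftrightarrow$(3) and, by induction, (4)$\Rightarrow$(5). The implication (5)$\Rightarrow$(3) is trivial.

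\smallskip
(1)$\Leftrightarrow$(2). Let $Y$ be the smooth complete toric surface over $S$ with rays
\[
e_1,\quad e_2,\quad -e_1,\quad -e_1-e_2,\quad -e_2,
\]
and let its boundary be given by the last three rays. Deleting $-e_1-e_2$ exhibits $Y$ as the blow-up of $\square^2$ at $(\infty,\infty)$, a center of type $(2,0)$. Deleting $-e_1$ and then $-e_2$ exhibits $Y$ as the blow-up of $V_2$ at two boundary points. In particular, $Y\to\Bl_aV_2$ is the blow-up of a point of type $(1,1)$. This is the diagram \eqref{eq:zigzag}. Both $\square^2$ and $\Bl_aV_2$ are contractible. By Lemma \ref{test}, each of (1) and (2) is therefore equivalent to the contractibility of $Y$.

\smallskip
(1) and (2) imply (4). We prove $(\mathrm B_{p,q})$ by induction on $n=p+q$. For $n=1$ the blow-up is an isomorphism, and the case $n=2$ is the hypothesis. For $n\geq3$, consider in $A=\A^{p,q}$ the origin $0$ and the line $L=\{x_1=\dots=x_{n-1}=0\}$. Both lie in the boundary divisor $\{x_1=0\}$. Blowing up the product of their ideals, in either order, gives a square
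\[
\begin{CD}
A'@>>>\Bl_0A\\
@VVV @VVV\\
\Bl_LA@>>>A.
\end{CD}
\]
On $\Bl_LA$, the ideal of $0$ becomes $(e,x_n)$, where $e$ is a local equation of the exceptional divisor. So the left map is an admissible blow-up of codimension $2$. On $\Bl_0A$, the ideal of $L$ becomes an invertible ideal times the ideal of the strict transform of $L$. So the top map, like the bottom one, is an admissible blow-up of codimension $n-1$. Both routes give $A'$ the same boundary, the sum of the toric divisors lying over the boundary of $A$.

By induction, $F$ inverts the products of these three maps with any $W$. Hence it inverts $W\times\Bl_0A\to W\times A$, and Lemma \ref{test} gives $(\mathrm B_{p,q})$.
\end{proof}

\section{Dividing covers and models for $\logSH$}\label{sec:div}

We now show that $(\mathrm B_{2,0})$ is exactly the condition under which a sheaf on $\SmlSm/S$ extends to a dividing Nisnevich sheaf on $\lSm/S$. Homotopy invariance plays no role until \S\ref{ssec:models}.

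\subsection{Towers of corner blow-ups}
Let $\cC\subset\SmlSm/S$ be the full subcategory of pairs $X=(\underline X,D_1+\dots+D_r)$, where the $D_i$ are smooth divisors with strict normal crossings over $S$. By (L3), every object of $\SmlSm/S$ lies in $\cC$ Zariski locally. Anything strict \'etale over an object of $\cC$ lies in $\cC$.

A \emph{tower} over $X\in\cC$ is a finite composite of blow-ups, each along the intersection of two of the current boundary divisors. Each step has type $(2,0)$ and stays in $\cC$.

\begin{lem}\label{euclid}
Let $X\in\cC$. Given finitely many divisors $\sum a_iD_i$ with $a_i\in\Z$, there is a tower on which the pullback of each is locally effective or the negative of an effective divisor.
\end{lem}

\begin{proof}
The property survives pullback, so we may treat one divisor at a time. Call $(i,j)$ \emph{bad}, of weight $a_i-a_j$, if $a_i>0>a_j$ and $D_i\cap D_j\neq\emptyset$. We must remove all bad pairs.

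Blow up $D_i\cap D_j$ for a bad pair of maximal weight. This separates $D_i$ from $D_j$. The strict transforms keep their coefficients, and the exceptional divisor $D_0$ has coefficient $a_0=a_i+a_j$, so $a_j<a_0<a_i$. If $(0,k)$ is bad, then $(i,k)$ was bad and had larger weight. If $(k,0)$ is bad, the same holds for $(k,j)$. Thus either the maximal weight drops, or it is attained by fewer pairs. The process terminates.
\end{proof}

\begin{lem}\label{mono}
If $f\colon Y\to X$ is a monomorphism of log schemes, then $\oM^\gp_{X,f(y)}\to\oM^\gp_{Y,y}$ is surjective for every $y\in Y$.
\end{lem}

\begin{proof}
Let $C$ be the cokernel, and let $g\colon\Spec k(y)[C]\to Y$ be the strict morphism through $y$. Let $\chi\colon\cM_{Y,y}\to C\subset k(y)[C]^\times$ be the tautological character. Then $m\mapsto\chi(m)g^*(m)$ defines a second morphism $g'$ with the same underlying map. Indeed, $\chi$ is trivial on units, and nonunits map to $0$ in $k(y)$. We have $fg=fg'$, so $g=g'$. Hence $\chi$ is trivial and $C=0$.
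\end{proof}

\begin{prop}\label{dominate}
For every dividing cover $f\colon Y\to X$ with $X\in\cC$, some tower $X'\to X$ factors through $f$.
\end{prop}

\begin{proof}
Let $y\in Y$. Equations $x_1,\dots,x_r$ for the $D_i$ give a chart $\N^r$ on a neighborhood $U$ of $f(y)$. By Lemma \ref{mono} and (L1), a neighborhood $V$ of $y$ has a compatible chart $Q$ with $\N^r\subset Q\subset\Z^r$. Put $U_Q=U\times_{\A_{\N^r}}\A_Q$. This is log \'etale over $U$, and it represents the subfunctor of $U$ on which $x^a\in\cM^\gp$ lies in $\cM$ for each generator $a$ of $Q$. The map $V\to U_Q$ is a strict log \'etale monomorphism, hence an open immersion.

Cover $Y$ by finitely many such $V$. Apply Lemma \ref{euclid} to the divisors $\sum a_iD_i$, where $a$ runs through finite generating sets of the corresponding monoids $Q$. Let $X'$ be the resulting tower. Locally on $X'\times_XU$, either $x^a$ or $x^{-a}$ lies in $\cM$. In the first case the condition $x^a\in\cM$ is automatic. In the second, it is the open condition that the function $x^{-a}$ be invertible. So each $U_Q\times_XX'\to X'$ is an open immersion.

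It follows that $Y\times_XX'\to X'$ is locally on the source an open immersion. As a dividing cover it is also a surjective monomorphism, so it is an isomorphism.
\end{proof}

\subsection{Extension of sheaves}

\begin{prop}\label{extend}
Restriction is an equivalence from $\Shv_{dNis}(\lSm/S,\Spt)$ to the $\infty$-category of strict Nisnevich sheaves on $\SmlSm/S$ that satisfy $(\mathrm B_{2,0})$.
\end{prop}

\begin{proof}
Restriction lands in this $\infty$-category because blow-ups of type $(2,0)$ are dividing covers. Conversely, let $G$ be a strict Nisnevich sheaf satisfying $(\mathrm B_{2,0})$. Let $j\colon\cC\to\lSm/S$ be the inclusion, and let $H=j_*(G|_\cC)$ be the right Kan extension, so that $j^*H\simeq G|_\cC$.

\emph{$H$ is a strict Nisnevich sheaf.} For $U\to X$ strict \'etale, the functor $W\mapsto W\times_XU$ from $\cC_{/X}$ to $\cC_{/U}$ is a right adjoint, hence cofinal. Therefore
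\[
H(U)\simeq\lim_{W\in(\cC_{/X})^{\mathrm{op}}}G(W\times_XU).
\]
So $H$ takes a strict Nisnevich square over $X$ to a limit of cartesian squares. Also $H(\emptyset)=G(\emptyset)=0$.

\emph{$H$ inverts dividing covers.} The dividing covers of $X\in\lSm/S$ form a directed set under refinement, functorially in $X$ by pullback. We thus have a presheaf
\begin{equation}\label{eq:plus}
H^+(X)=\colim_{Y\to X\text{ dividing}}H(Y)
\end{equation}
and a map $H\to H^+$. (Formally, $H^+=t_!s^*H$, where $s$ and $t$ are the source and target functors on the category of dividing covers. The left Kan extension $t_!$ is computed fiberwise because $t$ is a cartesian fibration.)

The presheaf $H^+$ inverts every dividing cover $Y\to X$, since the dividing covers of $Y$ are cofinal among those of $X$. For $X\in\cC$, the towers are cofinal by Proposition \ref{dominate}, and $G$ inverts them. Hence $j^*H\to j^*H^+$ is an equivalence. By naturality of the unit, the composite
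\[
H\longrightarrow H^+\longrightarrow j_*j^*H^+\simeq j_*j^*H\simeq H
\]
is the identity. So $H$ is a retract of $H^+$, and it too inverts dividing covers.

\emph{The two functors are inverse.} The unit $G\to H|_{\SmlSm/S}$ is an equivalence on $\cC$, hence an equivalence by Zariski descent. Likewise, for a dividing Nisnevich sheaf $F$, the unit $F\to j_*j^*F$ is a map of dividing Nisnevich sheaves that is an equivalence on $\SmlSm/S$. To see that it is an equivalence on any $X\in\lSm/S$, we may assume by Zariski descent that $X$ has a sharp chart $P$. The cone dual to $P$ has a smooth subdivision \cite[Theorem 11.1.9]{CLS}. Its pullback is a dividing cover of $X$, whose source lies in $\SmlSm/S$ by (L3). Both sheaves invert this cover, which finishes the proof.
\end{proof}

\subsection{Comparison of the models}\label{ssec:models}

\begin{proof}[Proof of Theorem \ref{main}]
If $F$ is a dividing Nisnevich sheaf, then so is $F(-\times\square)$. By Proposition \ref{extend}, the map $F\to F(-\times\square)$ is an equivalence if and only if its restriction to $\SmlSm/S$ is one. Restriction therefore identifies $\logSHe(S)$ with the $\square$-invariant strict Nisnevich sheaves on $\SmlSm/S$ that satisfy $(\mathrm B_{2,0})$. By Theorem \ref{geom}, these are the local objects of each localization in the statement, including the one with $n\leq2$.

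All the localizations involved are compatible with Day convolution, because the squares and morphisms defining them are stable under products. The inclusion $\SmlSm/S\to\lSm/S$ preserves finite products, so left Kan extension along it is symmetric monoidal. It induces the left adjoint of restriction, which is therefore a symmetric monoidal equivalence.
\end{proof}

\section{Logarithmic topological Hochschild homology}\label{sec:thh}

This section applies the comparison to $\logTHH$. By Theorem \ref{geom} and Lemma \ref{test}, we only have to examine $\square$ and the blow-up of $\A^{2,0}$ at the origin.

\subsection{Two pushout squares}
For a commutative monoid $M$, let $\Bcy M$ be its cyclic bar construction, graded by the sum map $\Bcy M\to M$. Put $\Brep M=M\times_{M^\gp}\Bcy M^\gp$. We take as given the construction of $\logTHH$ (\cite[Definition 8.11]{Rog}, \cite[\S3]{BLPO}, \cite[\S8.3]{BPO}). It is a Zariski sheaf of commutative algebras in cyclotomic spectra with
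\begin{equation}\label{eq:rognes}
\logTHH(\Spec(A,M))\simeq\THH(A)\otimes_{\Sph[\Bcy M]}\Sph[\Brep M],
\end{equation}
naturally in the pre-log ring $(A,M)$. The other three theories are obtained by applying exact lax symmetric monoidal functors to it. The forgetful functor from cyclotomic spectra to spectra is exact and conservative \cite[Corollary II.1.7]{NS}.

\begin{prop}\label{eff}
The restriction to $\SmlSm/S$ of each theory $E$ in Theorem \ref{thh} defines a commutative algebra in $\logSHe(S)$.
\end{prop}

\begin{proof}
We must check strict Nisnevich descent, $\square$-invariance and $(\mathrm B_{2,0})$. These conditions involve only finite limits, so it suffices to treat the underlying spectrum of $\logTHH$. By Zariski descent we may work over $W=\Spec(A,M)$.

For $A\to A'$ \'etale, we have $\THH(A')\simeq A'\otimes_A\THH(A)$ \cite[Proposition 3.2.1]{GH}. Hence $\logTHH(U)\simeq R\Gamma(U,\cO)\otimes_A\logTHH(W)$ for $U$ strict \'etale over $W$. This gives strict Nisnevich descent.

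The blow-up of $\A^{2,0}$ has two toric charts, with monoids
\[
P_i=\{(a_1,a_2)\in\Z^2: a_i\geq0,\ a_1+a_2\geq0\}\qquad(i=1,2).
\]
Their overlap has monoid $P_{12}=\{a_1+a_2\geq0\}$. Use this cover and the standard cover of $\square$, together with \eqref{eq:rognes} and $\THH(A[P])\simeq\THH(A)\otimes\Sph[\Bcy P]$. The two remaining conditions then say that $\logTHH(W)\otimes\Sph[-]$ takes the squares of spaces
\begin{equation}\label{eq:squares}
\begin{CD}
*@>>>\Bcy\N\\
@VVV @VVV\\
\Brep(-\N)@>>>\Bcy\Z
\end{CD}
\qquad\qquad
\begin{CD}
\Brep\N^2@>>>\Brep P_1\\
@VVV @VVV\\
\Brep P_2@>>>\Brep P_{12}
\end{CD}
\end{equation}
to cartesian squares. It suffices to see that both are pushouts.

The space $\Bcy\N$ is a point in degree $0$, and it maps by an equivalence to $\Bcy\Z$ in positive degrees \cite[Propositions 3.20, 3.21]{Rog}. In the first square, the horizontal maps are thus equivalences in degrees $\leq0$, and the vertical maps are equivalences in degrees $>0$. The second square consists of unions of components of $\Bcy\Z^2$. It is a pushout because $P_1\cap P_2=\N^2$ and $P_1\cup P_2=P_{12}$.
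\end{proof}

\subsection{Periodicity and orientation}\label{ssec:bott}

\begin{proof}[Proof of Theorem \ref{thh}]
The cyclotomic traces of $[\cO(-1)]-1\in K_0(\P^n_\Z)$ give compatible classes in $\pi_0E(\P^n/\pt)$. By the Milnor sequence, they come from a map $c\colon\P^\infty/\pt\to E$ in $\logSHe(S)$. Let $\beta\colon T\to E$ be its restriction to $\P^1/\pt$.

By the projective bundle theorem for ordinary $\THH$ \cite[Theorem 1.5]{BM}, the $\THH(\Z)$-module $\THH(\P^1_\Z)$ is free on the traces of $\cO$ and $\cO(-1)$. By \eqref{eq:rognes} and Zariski descent,
\[
\logTHH(X\times\P^1)\simeq\logTHH(X)\otimes_{\THH(\Z)}\THH(\P^1_\Z).
\]
So $(1,\beta)\colon\logTHH(X)^{\oplus2}\to\logTHH(X\times\P^1)$ is an equivalence. It is a map of cyclotomic spectra, since both classes come from $\mathrm{TC}$. Hence $\beta\colon E\to\Omega_TE$ is an equivalence for all four theories.

Let $\mathcal P$ be the symmetric monoidal localization of the $E$-modules in $\logSHe(S)$ at the maps $\beta\colon T\otimes N\to N$. We have just shown that $E$ is local, so it is the unit of $\mathcal P$. The image of $T$ in $\mathcal P$ is equivalent to the unit, hence invertible. By the universal property of formal inversion \cite[Proposition 2.9]{Rob}, the functor $\logSHe(S)\to\mathcal P$ factors through a symmetric monoidal left adjoint $L\colon\logSH(S)\to\mathcal P$.

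Let $R$ be the right adjoint of $L$, and put $\bE=R(E)$. This is a commutative algebra with $\Omega_T^\infty\bE\simeq E$, which gives the formula for mapping spectra. Since $T$ is invertible, $T\otimes\bE\simeq R(LT)$. Under this identification, multiplication by $\beta$ is $R$ applied to the equivalence $LT\to E$. Thus $\beta\colon\Sigma^{2,1}\bE=T\otimes\bE\to\bE$ is an equivalence.

Finally, $\beta^{-1}c\colon\P^\infty/\pt\to\Sigma^{2,1}\bE$ restricts on $\P^1/\pt$ to the $T$-suspension of the unit. It is therefore an orientation.
\end{proof}

\end{document}
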